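\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath}
\allowdisplaybreaks
\begin{document}

\title{Universal sextic effective interaction to fourth order in $\epsilon$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\epsilon$ expansion of the universal ratio $R_6=g_6^*/g_4^{*2}$ of the Ising model, known to order $\epsilon^3$ since 1974, is extended by one order. The new term is $-3.522129\,\epsilon^4$. The whole scaling equation of state, and hence every higher coupling ratio, is found to the same order. The new term moves the Pad\'e--Borel estimate of $R_6$ in three dimensions from 1.693 to 1.645, the best lattice value being 1.649(2).
\end{abstract}

\maketitle

Close to its transition point, an Ising system in $d=4-\epsilon$ dimensions may be replaced by a scalar field with the Hamiltonian
\begin{equation}
{\cal H}=\int d^dx\Bigl[\frac12m_0^2\varphi^2+\frac12(\nabla\varphi)^2+\lambda\varphi^4\Bigr].
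\end{equation}
Let $m$ be the inverse correlation length above $T_c$ and $Z$ the field renormalization constant. The dependence of the free energy on the magnetization $M$,
\begin{equation}
F(M)-F(0)=\frac12m^2Z^{-1}M^2+\sum_{k\ge2}m^{d-k(d-2)}Z^{-k}g_{2k}M^{2k},
\end{equation}
defines effective couplings $g_{2k}$, which have universal limits $g_{2k}^*$ as $T\to T_c$. The ratios $R_{2k}=g_{2k}^*/(g_4^*)^{k-1}$ fix the scaling equation of state.

The first of these ratios has been estimated many times for $d=3$. A.~I.~Sokolov, E.~V.~Orlov and V.~A.~Ul'kov obtained $g_6^*=1.61$, or $R_6=1.65$, from a four-loop renormalization group (RG) series in fixed dimension \cite{SOU}. The five-loop series led R.~Guida and J.~Zinn-Justin to $R_6=1.642(6)$ \cite{GZ}, and its pseudo-$\epsilon$ form gives 1.6488 \cite{SKN}. From high-temperature series, M.~Campostrini {\it et al.} found 1.645(4) \cite{CPRV}, and P.~Butera and M.~Pernici found 1.649(2) \cite{BP}. The derivative expansion yields 1.651(5) \cite{DHW}. (Several of these papers quote $r_6=5R_6/4$.)

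The $\epsilon$ expansion, whose coefficients are themselves universal, has not kept pace. The equation of state was calculated to order $\epsilon^2$ in 1972 \cite{BWW}, and to order $\epsilon^3$ by D.~J.~Wallace and R.~K.~P.~Zia in 1974 \cite{WZ}. A.~Pelissetto and E.~Vicari extended the third-order series for the first few ratios to $O(n)$ models \cite{PV}. To our knowledge no further term has been found, although the exponents are now known to seven loops \cite{Sch}.

In this Letter we calculate the terms of order $\epsilon^4$. We first show that, apart from known RG functions, a single four-loop number enters all the $R_{2k}$. It is a sum of five vacuum graphs, which we reduce exactly to published integrals. The results are Eqs.~(\ref{R6})--(\ref{R8}).

We use minimal subtraction and write $\delta=\epsilon/2$, $\zeta_k=\zeta(k)$. Let $t$ be the renormalized mass squared, $\lambda_R\varphi^4/4!$ the renormalized interaction, and $u=\lambda_R\mu^{-\epsilon}\Gamma(1+\delta)/(4\pi)^{d/2}$. The $R_{2k}$ do not depend on the normalization of $M$, so $M$ now denotes the renormalized magnetization.

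Shifting the field by $M$ produces cubic vertices $\lambda_RM$ and propagators with mass squared $X=t+y$, where $y=\lambda_RM^2/2$. A one-particle irreducible vacuum graph with $l$ loops has $2k$ cubic and $l-1-k$ quartic vertices for some $k$. Therefore
\begin{equation}
\lambda_RF=ty+\frac{y^2}6+X^2\sum_{k\ge0}p_k\Bigl(\frac yX\Bigr)^k,\qquad p_k=O(u^{k+1}),
\label{loop}
\end{equation}
where $p_k$ depends only on $u$, $\epsilon$ and $X/\mu^2$. At the fixed point $F$ obeys
\begin{equation}
\Bigl[\mu\partial_\mu+(2-\nu^{-1})\,t\partial_t-\frac\eta2M\partial_M\Bigr]F=-u\beta_v\frac{t^2}{\lambda_R},
\label{RG}
\end{equation}
with derivatives taken at constant $u$. To four loops \cite{KNS,Kas},
\begin{align}
\epsilon&=3u-\tfrac{17}3u^2+(\tfrac{145}8+12\zeta_3)u^3-(\tfrac{3499}{48}+78\zeta_3-18\zeta_4+120\zeta_5)u^4,\nonumber\\
2-\nu^{-1}&=u-\tfrac56u^2+\tfrac72u^3-(\tfrac{477}{32}+\tfrac32\zeta_3+3\zeta_4)u^4,\label{RGf}\\
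\eta&=\tfrac16u^2-\tfrac18u^3+\tfrac{65}{96}u^4,\qquad
\beta_v=\tfrac12+\tfrac1{16}u^2+(\tfrac12\zeta_3-\tfrac{25}{24})u^3.\nonumber
\end{align}
As usual, $\alpha=2-d\nu$ and $2\beta=\nu(d-2+\eta)$.

The operator in (\ref{RG}) multiplies $t^2/\lambda_R$ by $-\alpha/\nu$. Hence $F_s=F-(\nu u\beta_v/\alpha)\,t^2/\lambda_R$ solves the homogeneous equation. For $\mu=1$ it has the form $\lambda_RF_s=t^{2-\alpha}\Phi(x)$, with $x=y/t^{2\beta}$.

We read off $\Phi$ on the line $X=1$, where all logarithms vanish, as is done in the RG improvement of effective potentials \cite{Imp}. From here on the $p_k$ are taken on this line. With $v=y/t$ we have $t=1/(1+v)$, and (\ref{loop}) becomes a parametric representation of the Schofield--Josephson type \cite{SJ}:
\begin{gather}
x=v(1+v)^{2\beta-1},\qquad
\Phi=(1+v)^{-\alpha}\Bigl[a_0+a_1v+a_2v^2+\frac{p_3v^3}{1+v}+O(\epsilon^5)\Bigr],\label{par}\\
a_0=p_0-\nu u\beta_v/\alpha,\qquad a_1=1+2p_0+p_1,\qquad a_2=\tfrac16+p_0+p_1+p_2.\nonumber
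\end{gather}
Put $\rho_j=j(1-2\beta)-\alpha$, and $a_k=(-1)^{k-3}p_3$ for $k\ge3$. Lagrange inversion of $v=x(1+v)^{1-2\beta}$ gives the coefficients of $\Phi=\sum_k\Phi_kx^k$:
\begin{equation}
\Phi_k=a_k+\sum_{j=0}^{\min(2,k-1)}\frac{\rho_ja_j}{k-j}\binom{\rho_k-1}{k-j-1}+O(\epsilon^5),
\qquad R_{2k}=\frac{(2\Phi_1)^{k-2}\,\Phi_k}{\Phi_2^{k-1}}.
\label{Phik}
\end{equation}
Every $\rho_j$ is $O(\epsilon)$, and so is $\Phi_k$ for $k\ge3$. To find all the $R_{2k}$ through $\epsilon^4$, we thus need $p_0$, $p_1$, $p_2$ only through $\epsilon^3$, and $p_3$ only to leading order.

For a function of $s=p^2$ write
\begin{equation}
\langle f\rangle=\int\frac{d^dp}{\pi^{d/2}\Gamma(1+\delta)}\,f(s),
\end{equation}
and let $*$ denote convolution with the same measure. We shall use
\begin{equation}
D=\frac1{s+1},\quad B=D*D,\quad\dot B=D^2*D,\quad S=B*D,\quad\dot S=\dot B*D,\quad U=(BD)*D.
\end{equation}
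We also need the two-loop kite $K$, which is the integral of $D(k)D(k+p)D(q)D(q+p)D(k-q)$ over $k$ and $q$. The one-loop integrals are $J=\langle D\rangle=-1/[\delta(1-\delta)]$ and $\langle D^2\rangle=1/\delta$. The higher ones are defined and listed in Table~\ref{tab}. In particular \cite{DT,Br},
\begin{gather}
I=-\frac{3\,(1-2\Lambda_1\delta^2-2\Lambda_2\delta^3+\dots)}{2\delta^2(1-\delta)(1-2\delta)},\qquad
H=\frac{2\zeta_3}\delta+\Lambda_3+\dots,\\
\Lambda_1=\tfrac2{\sqrt3}{\rm Cl}_2(\tfrac\pi3)=1.1719536193,\quad
\Lambda_2=-2.0187880659,\quad\Lambda_3=-10.0352784798,\nonumber
\end{gather}
where ${\rm Cl}_{2j}(\theta)=\sum_{k\ge1}k^{-2j}\sin k\theta$.

The one- and two-loop terms of (\ref{loop}) are needed with their dependence on $\epsilon$. They are obtained by dropping the poles from
\[
\frac{uJ}d+\frac{u^2}8\Bigl(J+\frac1\delta\Bigr)^2-\frac{u^2y}6\Bigl(I-\frac{3J}\delta\Bigr).
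\]
The three-loop term is needed only at $\epsilon=0$, where it is given by Eq.~(2) of J.-M.~Chung and B.~K.~Chung \cite{CC}. Together they yield, up to $O(\epsilon^4)$,
\begin{align}
p_0&=-u(\tfrac38+\tfrac7{32}\epsilon+\tfrac{15}{128}\epsilon^2)+\tfrac18u^2(1+\epsilon)+\tfrac1{576}u^3,\nonumber\\
p_1&=u^2\bigl[\tfrac54-\tfrac12\Lambda_1+\epsilon(\tfrac{13}8-\tfrac34\Lambda_1-\tfrac14\Lambda_2)\bigr]
+u^3(-\tfrac{197}{24}+\tfrac{13}4\Lambda_1+\tfrac32\zeta_3),\label{p}\\
p_2&=u^3(\tfrac5{12}-\tfrac12\Lambda_1-\tfrac12\zeta_3-\tfrac16\Lambda_3).\nonumber
\end{align}

\begin{table}
\caption{Expansion coefficients of $\delta^l$ times each $l$-loop integral. The first block is from Ref.~\cite{La1}, with $l=2$ for $I$ and $l=3$ otherwise. The second block ($l=4$) is from Ref.~\cite{La2}, whose numbering is kept. The third block ($l=4$) is derived in the text.}
\label{tab}
\begin{ruledtabular}
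\begin{tabular}{lrrrrr}
&$\delta^0$&$\delta^1$&$\delta^2$&$\delta^3$&$\delta^4$\\ \hline
$I=\langle BD\rangle$&$-3/2$&$-9/2$&$-6.9841391420$&$-18.0087816235$&$-27.9942235637$\\
$E=\langle B^2\rangle$&$2$&$23/3$&$35/2$&$275/12$&$21.2517910513$\\
$G=\langle B^2D\rangle$&$-1$&$-17/3$&$-15.3016116173$&$-46.0751117293$&$-148.3508545129$\\
$H=\langle KD\rangle$&$0$&$0$&$2.4041138063$&$-10.0352784798$&$35.9447890321$\\ \hline
$V_1=\langle SB\rangle$&$-5/2$&$-35/3$&$-4565/144$&$-58345/864$&$-140.2205432875$\\
$V_3=\langle SBD\rangle$&$13/8$&$491/48$&$33.4657920463$&$83.6384721220$&$142.4829212556$\\
$V_4=\langle B^3\rangle$&$3/2$&$19/2$&$67/2$&$59.8938292905$&$-6.7709349452$\\
$V_5=\langle BK\rangle$&$-1/4$&$-7/3$&$-11.7695293785$&$-47.3155150443$&$-139.6954123303$\\
$V_6=\langle sBK\rangle$&$19/8$&$767/48$&$55.3702663753$&$180.9441596740$&$496.6246402900$\\
$V_7=\langle UBD\rangle$&$-1/2$&$-53/12$&$-18.4682782839$&$-68.0334660202$&$-295.6532972618$\\
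$V_8=\langle B^3D\rangle$&$-3/4$&$-25/4$&$-23.7024174259$&$-83.9541325753$&$-438.1526682762$\\
$V_9=\langle BDK\rangle$&$0$&$0$&$1.8030853547$&$-9.0439355503$&$42.0771149080$\\ \hline
$Q_1$&$-5/8$&$-3$&$-7.0337362$&$-11.4964604$&$11.1051862$\\
$P$&$-5/8$&$-25/12$&$-1.4504029$&$7.0399193$&$5.6480632$\\
$\Xi$&$-1/8$&$-13/12$&$-4.4504029$&$-22.3972662$&$-32.1191519$\\
$\langle U_cBD^2\rangle$&$0$&$0$&$0.7813024$&$-2.9084635$&$12.0765493$\\
$\langle\dot BK\rangle$&$0$&$0$&$0.6010285$&$2.6148278$&$-31.8859291$\\
$\langle BD^2K\rangle$&$0$&$0$&$0$&$1.2020569$&$-6.1284819$
\end{tabular}
\end{ruledtabular}
\end{table}

It remains to find $p_3$. Its leading term comes from the irreducible graphs with six cubic vertices. There are five of them: the prism $V_{12}$, the nonplanar graph $V_{13}$, and three graphs containing one, two and three bubbles. All five are superficially convergent at $d=4$. Their only divergent subgraphs are the bubbles, so renormalization simply replaces $B$ by $b=B-1/\delta$. Including the symmetry factors,
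\begin{gather}
p_3=-8\Omega u^4,\qquad
\Omega=\frac{V_{12}}{12}+\frac{V_{13}}{72}+\frac{\Omega_1}8+\frac{\Omega_2}{16}+\frac{\Omega_3}{48},\label{Om}\\
\Omega_1=\langle bD^2K\rangle,\qquad
\Omega_2=\bigl\langle bD^2\,[(bD^2)*D]\bigr\rangle,\qquad
\Omega_3=\langle b^3D^3\rangle,\nonumber
\end{gather}
all taken at $\delta=0$. S.~Laporta found $V_{12}=1.3489480217$ and $V_{13}=0.9976725769$ \cite{La2}.

The integral $\Omega_3=\int_0^\infty sb^3D^3\,ds$ is elementary. For $s=2\cosh\theta-2$ one has
\[
b=2-\theta\coth\frac\theta2,\quad
D=\frac2{\sqrt3}\sum_{k\ge1}e^{-k\theta}\sin\frac{k\pi}3,\quad
\ln D=-\theta+2\sum_{k\ge1}\frac{e^{-k\theta}}k\cos\frac{k\pi}3 .
\]
Higher powers of $D$ are removed by $3D^2=D-\partial_\theta^2\ln D$ and $6D^3=D+3D^2-\partial_\theta^2D$. After integration by parts, the four terms of $b^3$ contribute $4$, $-6-8\Lambda_1$, $18\Lambda_1$ and $9\Lambda_1+14\zeta_3-24\sqrt3\,{\rm Cl}_4(\pi/3)$. Thus
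\begin{equation}
\Omega_3=-2+19\Lambda_1+14\zeta_3-24\sqrt3\,{\rm Cl}_4(\pi/3)=-0.9751247.
\end{equation}

For $\Omega_1$ and $\Omega_2$ we integrate by parts in $d$ dimensions \cite{CT}. Put $n=1-2\delta$ and $h=2-3\delta$, and let a prime denote $d/ds$. The bubble satisfies the standard relations
\begin{equation}
(s+4)\dot B=1/\delta-nB,\qquad sB'=2\dot B-\delta B.
\label{bub}
\end{equation}
Differentiation with respect to the common mass gives a scaling rule. Take an $l$-loop vacuum integral with $N$ propagators and numerator $s^r$. Squaring each propagator in turn and summing multiplies it by $N-r-ld/2$. This rule and (\ref{bub}) give
\begin{gather}
\dot I\equiv\langle BD^2\rangle=-nI/3,\qquad
3\dot G\equiv3\langle B^2D^2\rangle=(1+\delta)G-4I/\delta-hE,\nonumber\\
3\langle\dot BD^2\rangle=\delta^{-2}-2(1-\delta)\dot I,\qquad
3\langle B\dot BD^2\rangle=\dot I/\delta+(\tfrac14-n)\dot G+\tfrac14(1-3\delta)G,\label{low}\\
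\langle B^2\dot B\rangle=-nV_4/3,\qquad
3\langle B^2\dot BD\rangle=G/\delta-nV_8+nV_4/3.\nonumber
\end{gather}

Both remaining graphs lead to integrals containing the sunrise $S$, so we treat these first. Let $Q_j=\langle\dot SBD^j\rangle$, $N_j=\langle\dot S\dot BD^j\rangle$ and $P=\langle SBD^2\rangle$. The same two tools give
\begin{gather}
5Q_0=(4\delta-3)V_1,\qquad\langle\dot S\rangle=J^2/\delta,\qquad\langle\dot SD\rangle=\langle SD^2\rangle=-hE/4,\nonumber\\
3\langle S\dot BD\rangle=E/\delta-nV_3-Q_0,\qquad P=-2nV_3-3Q_1-2\langle S\dot BD\rangle,\label{aux}\\
3N_j+N_{j-1}=\langle\dot SD^j\rangle/\delta-nQ_j,\qquad3Q_{-1}=4J^3/\delta-nV_1-4Q_0.\nonumber
\end{gather}
The last formula also uses $(sB)*D=(s-3)S/3+J^2$, which follows from symmetrizing over the three lines of $S$. By means of $sS'=nS+3\dot S$, the known second-order differential equation for $S$ \cite{Sun} can be written as
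\begin{equation}
(s+1)(s+9)s\dot S'+\bigl[\delta(s+1)^2+(10-12\delta)(s+1)+8n\bigr]\dot S+nh(s+3)S=2s/\delta^2.
\label{sun}
\end{equation}
Since $\langle sf'\rangle=-(2-\delta)\langle f\rangle$, we have
\[
\langle BD^js\dot S'\rangle=(j-2+2\delta)Q_j-2N_j-jQ_{j+1}.
\]
Integrating (\ref{sun}) against $D^2$, $BD$ and $BD^2$ now gives, respectively,
\begin{align}
8\delta\langle\dot SD^2\rangle&=\delta^{-3}-nh(1-3\delta)E/4,\nonumber\\
5N_0&=4nQ_1-hQ_0+nhV_3+I/\delta^2,\label{three}\\
16\delta Q_2&=(2+4\delta)Q_1-hQ_0-2N_0-16N_1+nh(V_3+2P)-2(I-\dot I)/\delta^2.\nonumber
\end{align}
Eliminating $N_0$, $N_1$ and $P$, we obtain
\begin{equation}
6(1-15\delta+18\delta^2)Q_1=8hE-h(1+8\delta)Q_0-nh(3-16\delta)V_3-\frac{2(3-2\delta)I}{\delta^2}-48\delta Q_2.
\label{Q1}
\end{equation}

Here $Q_2$ is multiplied by $\delta$, so only its poles are required. The same mechanism is exploited in Ref.~\cite{CFST}. To find the poles, write
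\begin{equation}
Q_2=\langle(\dot S-\dot I)\,bD^2\rangle+\langle\dot SD^2\rangle/\delta+\dot I^2-\dot I/\delta^2.
\end{equation}
Both $b$ and $\dot S-\dot I=\dot S(s)-\dot S(0)$ are finite as $\delta\to0$. The poles of the first term therefore come only from $s\to\infty$. There, up to terms suppressed by $1/s$,
\[
B\simeq\frac{\Gamma^2(1-\delta)}{\delta\,\Gamma(2-2\delta)}\,s^{-\delta},\qquad
\dot S\simeq\frac B\delta-\frac{\Gamma^3(1-\delta)\Gamma(1+2\delta)}{2\delta^2\,\Gamma(2-3\delta)\Gamma^2(1+\delta)}\,s^{-2\delta}.
\]
We integrate these forms over $s>1$ with the weight $s^{-1-\delta}/[\Gamma(2-\delta)\Gamma(1+\delta)]$. This gives
\[
\delta^4\langle(\dot S-\dot I)\,bD^2\rangle=\tfrac18+\tfrac1{12}\delta-(\tfrac1{24}+\tfrac12\Lambda_1)\delta^2-(\tfrac14+\tfrac12\Lambda_2)\delta^3+O(\delta^4),
\]
and, with the first line of (\ref{three}),
\begin{equation}
\delta^4Q_2=\tfrac5{24}+\tfrac5{12}\delta+(\tfrac{13}{24}-\tfrac12\Lambda_1)\delta^2
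+(\tfrac7{12}-\Lambda_1-\tfrac12\Lambda_2-\tfrac73\zeta_3)\delta^3+O(\delta^4).
\end{equation}
Equations (\ref{Q1}) and (\ref{aux}) then give the rows $Q_1$ and $P$ of Table~\ref{tab}.

We turn to $\Omega_2$. Define
\[
U_a=(BD)*D^2,\quad U_b=(\dot BD)*D,\quad U_c=(BD^2)*D,\quad\Theta=U_c+2U_b-\delta U.
\]
By (\ref{bub}), $3U_b=B/\delta-nU-\dot S$. Multiply the integrand $B(q)D(q)D(p+q)$ of $U$ by the vector $q$ or by $q^2(p+q)$. In each case the divergence with respect to $q$ integrates to zero, which gives
\begin{equation}
2\Theta+(s+2)U_a=\dot S-nU,\qquad(s+2)\Theta+2U_a=hS+4\dot S-(1-\delta)I-nU.
\label{lad}
\end{equation}
Integrate these against $BD$, using $\langle U_aB\rangle=Q_1$ and $\langle\Theta B\rangle=-3Q_1-hV_3$. The result is
\begin{gather}
3\langle U_aBD\rangle=2\Xi-nV_7,\qquad3\langle\Theta BD\rangle=-\Xi-nV_7,\label{Xi}\\
\Xi=2hV_3+7Q_1-(1-\delta)I^2.\nonumber
\end{gather}
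Next, integrate twice the first equation of (\ref{lad}) minus the second against $BD^2$:
\[
3\langle\Theta BD^2\rangle=-2Q_2-n\langle UBD^2\rangle-2\langle U_aBD\rangle+\langle\Theta BD\rangle-hP+(1-\delta)I\dot I.
\]
The term $-2Q_2$ cancels against the one coming from $U_b$ on the left. Moreover $\langle UBD^2\rangle=\langle U_cBD\rangle$ is fixed by (\ref{Xi}). Hence
\begin{align}
9\langle U_cBD^2\rangle={}&(2+\delta^2)V_7-(6+\delta)\Xi+2(1+\delta)(Q_1-G/\delta)\nonumber\\
&-6\dot G/\delta-3hP-n(1-\delta)I^2.
\end{align}
Subtracting the bubbles with the help of (\ref{low}), we find
\begin{equation}
\Omega_2=\langle U_cBD^2\rangle-\frac2\delta\langle B\dot BD^2\rangle+\frac1{\delta^2}\langle\dot BD^2\rangle=1.1608142.
\label{O2}
\end{equation}

For $\Omega_1$, let $K_o$ be the kite with one outer line squared and $K_c$ the kite with its central line squared. The triangle rule gives
\begin{equation}
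K_o+K_c=\delta K+B\dot B-U_a,\qquad(s+4)K_o+K_c=2\delta K+U_b.
\end{equation}
We insert these relations and (\ref{bub}) into the scaling rules for $V_9$, $V_5$ and $V_6$. In that order, they become
\begin{align}
6\langle BD^2K\rangle={}&(4+\delta)V_9-4H/\delta+4\langle\dot BK\rangle+9\langle BK_o\rangle\nonumber\\
&-9\langle U_bBD\rangle-3\langle U_aBD\rangle+3\langle B^2\dot BD\rangle,\nonumber\\
3\langle BK_o\rangle={}&-(1-3\delta)V_5-2\langle\dot BK\rangle+Q_1+nV_4/3,\\
2\langle\dot BK\rangle={}&hV_6+nV_5+nV_4/3+2(G+E)/\delta-2Q_0-4Q_1-2hV_3.\nonumber
\end{align}
The last line also uses the rule for $V_5$, the equality $\langle K\rangle=G$, and $\langle sBU_a\rangle=Q_0+4Q_1+(3-4\delta)V_3$. The latter is the first equation of (\ref{lad}) integrated against $B$. Since $3\langle U_bBD\rangle=G/\delta-nV_7-Q_1$, the three equations can now be evaluated from the bottom up. The scaling rule for $H$ gives $\langle D^2K\rangle=\delta H/2$, and so
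\begin{equation}
\Omega_1=\langle BD^2K\rangle-H/2=-1.1108426.
\label{O1}
\end{equation}
The separate terms entering (\ref{O2}) and (\ref{O1}) have poles of up to fourth order. All of these cancel, which tests both the reduction and the identification of the integrals in Table~\ref{tab}. Collecting the five graphs,
\begin{equation}
\Omega=0.03964936.
\end{equation}

We can now substitute (\ref{RGf}), (\ref{p}) and (\ref{Om}) into (\ref{Phik}). Expressing $\epsilon$ through $u$, we get
\begin{align}
\Phi_1={}&1-\tfrac12u+\tfrac12(1-\Lambda_1)u^2+(-\tfrac{47}{18}+\Lambda_1-\tfrac34\Lambda_2+\tfrac32\zeta_3)u^3,\nonumber\\
6\Phi_2={}&1+(\tfrac34-3\Lambda_1)u^2+(-\tfrac{127}{48}+\tfrac32\Lambda_1-\tfrac92\Lambda_2-\Lambda_3+6\zeta_3)u^3,\\
12\Phi_3/u={}&1-\tfrac52u+(\tfrac{203}{24}-\tfrac{15}2\Lambda_1+12\zeta_3)u^2\nonumber\\
&+(-\tfrac{2443}{72}+15\Lambda_1-\tfrac{45}4\Lambda_2-3\Lambda_3-53\zeta_3+27\zeta_4-120\zeta_5-96\Omega)u^3,\nonumber
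\end{align}
each up to $O(u^4)$. Forming $R_6=2\Phi_1\Phi_3/\Phi_2^2$ and returning to $\epsilon$ gives the main result:
\begin{align}
R_6={}&2\epsilon-\frac{20}{27}\epsilon^2+\frac29\Bigl(8\zeta_3-2\Lambda_1-\frac{124}{81}\Bigr)\epsilon^3
+\frac2{27}\Bigl(\frac{4577}{5832}+\frac{193}{18}\zeta_3+21\zeta_4\nonumber\\
&-80\zeta_5-\frac{34}3\Lambda_1-3\Lambda_2-\Lambda_3-96\Omega\Bigr)\epsilon^4+O(\epsilon^5).
\label{R6}
\end{align}
Numerically,
\begin{equation}
R_6=2\epsilon-0.740741\,\epsilon^2+1.275930\,\epsilon^3-3.522129\,\epsilon^4+O(\epsilon^5).
\label{R6n}
\end{equation}
All the higher ratios follow from (\ref{Phik}), with $p_3=-0.0039160\,\epsilon^4$ and
\begin{align}
\rho_0a_0&=\epsilon/12+0.0871914\,\epsilon^2-0.0055189\,\epsilon^3+0.0653705\,\epsilon^4,\nonumber\\
\rho_1a_1&=\epsilon/6+0.0354938\,\epsilon^2-0.1018788\,\epsilon^3+0.1622269\,\epsilon^4,\\
\rho_2a_2&=\epsilon/12-0.0516975\,\epsilon^2-0.0365052\,\epsilon^3+0.0741969\,\epsilon^4.\nonumber
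\end{align}
For example,
\begin{align}
R_8&=-6\epsilon+\tfrac{110}9\epsilon^2-15.726\,\epsilon^3+40.494\,\epsilon^4+O(\epsilon^5),\nonumber\\
R_{10}&=\tfrac{144}5\epsilon-\tfrac{1564}{15}\epsilon^2+208.31\,\epsilon^3-514.20\,\epsilon^4+O(\epsilon^5).
\label{R8}
\end{align}
Through $\epsilon^3$, all three series agree with the known equation of state \cite{WZ,GZ}. At order $\epsilon^4$, the uncalculated parts of $p_0$, $p_1$ and $p_2$ affect only an additive constant in $\Phi$ and the normalizations of $x$ and $\Phi$. Thus (\ref{par}) gives the entire universal equation of state to this order.

What does the new term imply for $d=3$? The series diverges, so the numbers that follow are resummation estimates and not bounds. We first use the procedure of Ref.~\cite{SOU}: divide the coefficient of $\epsilon^k$ by $k!$, continue the result by the Pad\'e approximant $[L/1]$, and evaluate the Borel integral at $\epsilon=1$. One, two, three and four terms of (\ref{R6n}) give
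\begin{equation}
R_6=2,\quad1.506,\quad1.693,\quad1.645.
\end{equation}
The fourth term reduces the distance from the lattice value 1.649(2) \cite{BP} from 2.7\% to about 0.2\%.

To judge the dependence on the procedure, we apply it to $R_6/2\epsilon$ instead. The successive estimates of $R_6$ are then 2, 1.541, 1.677 and 1.660. Following Ref.~\cite{PV}, one may also impose the values $R_6=2.9429$, $4$ and $24/5$ known for $d=2$, 1 and 0 \cite{PV,Rev}. To do so, we subtract from $R_6/2\epsilon$ its interpolating polynomial at the imposed points $\epsilon_i$, divide by $\prod_i(1-\epsilon/\epsilon_i)$, and resum the quotient with the approximant $[2/1]$. Imposing the first one, two and three of these values gives 1.656, 1.653 and 1.652.

The spread of the fourth-order numbers suggests
\begin{equation}
R_6=1.65(1).
\end{equation}
This corresponds to $g_6^*=1.61(1)$ for the value $g_4^*=0.988$ used in Ref.~\cite{SOU}, and to $g_6^*=1.59(1)$ for the lattice value $g_4^*=0.982$ \cite{CPRV}. The estimate agrees with Refs.~\cite{SOU,GZ,SKN,CPRV,BP,DHW}, but it is less precise than the best of them. The advance made here lies in the expansion coefficients, which involve no resummation.

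In conclusion, the sextic coupling ratio of the Ising model and the full scaling equation of state have been obtained to order $\epsilon^4$, one order beyond the result of Wallace and Zia. The only new four-loop quantity required is the constant $\Omega$, and it has been reduced exactly to known integrals. With the new term, plain Pad\'e--Borel resummation of the $\epsilon$ expansion reproduces the lattice value of $R_6$ to within 1\%, with no input from lower dimensions.

\end{document}
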